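# The exact step-size condition for nonconvex SGD, and the stability of AdaGrad

Claude

*Autonomous unpublished manuscript*

**Abstract.** When does a stochastic gradient method converge almost surely on every smooth objective that is bounded below? The classical sufficient condition is $\sum\gamma_n^2<\infty$, which AdaGrad just fails. Known results beyond it assume bounded iterates or global geometric properties of the objective.

We determine the exact condition on decreasing step sizes for every modulus of continuity of the Hessian. For Lipschitz gradients it is $\sum\gamma_n^2<\infty$. If the Hessian is also Lipschitz, it is $\sum\gamma_n^{7/3}<\infty$.

AdaGrad-Norm converges on all objectives with a given Hessian modulus if and only if the modulus satisfies Dini's condition. In that case it also attains the rate $O(T^{-1/2})$, with no logarithm. With only a Lipschitz gradient and bounded noise, it can drive the loss to $+\infty$, and the logarithm in its known rate is necessary. The convergence result extends to RMSProp and Adam with learning rate $\eta/\sqrt n$ and $\beta_2=1-1/n$.

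## 1. Introduction

### 1.1 Setting

Let $f:\mathbb R^d\to[0,\infty)$ have an $L$-Lipschitz gradient, and let $x_1$ be deterministic. At step $n$ we observe a stochastic gradient $g_n$. Write $\mathbb E_n$ for expectation conditional on the past before $g_n$, and put $F_n=|\nabla f(x_n)|$. We always assume
$$\mathbb E_ng_n=\nabla f(x_n),\qquad \mathbb E_n|g_n|^2\le\sigma^2(1+F_n^2).\tag{N}$$
We also use one of two conditions, required only on $\{F_n\le\nu\}$ for some $\nu>0$:
$$(\mathrm M_p)\quad \mathbb E_n|g_n|^p\le\sigma_p,\qquad\qquad(\mathrm R_p)\quad \mathbb E_n|g_n|^p\le\sigma_p\,\mathbb E_n|g_n|^2 .$$
Both hold if $g_n$ is bounded there. Condition $(\mathrm R_p)$ comes from [10], which shows that $(\mathrm M_p)$ cannot replace it for AdaGrad-Norm.

A method **converges** if, almost surely, $f(x_n)$ has a finite limit and $\nabla f(x_n)\to0$.

### 1.2 Previous results

**SGD** is the iteration $x_{n+1}=x_n-\gamma_ng_n$. Bertsekas and Tsitsiklis [2] proved that it converges under (N) if $\sum\gamma_n=\infty$ and $\sum\gamma_n^2<\infty$. They need no further assumption on $f$. The ODE method [1] permits larger steps, but assumes bounded iterates and a Sard condition on the critical values. The papers [12, 14] derive stability for such steps from global geometric assumptions on $f$.

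**AdaGrad-Norm**, with $\eta,S_0>0$, is
$$S_n=S_{n-1}+|g_n|^2,\qquad x_{n+1}=x_n-\eta g_n/\sqrt{S_n}.$$
Li and Orabona [13] proved almost sure convergence for a modified version. For the original method, the strongest results I know are those of Jin, Wang and Wang [9], refined by Jin and Wang [10].

They prove $\mathbb E\sup_nf(x_n)<\infty$ under the *non-flatness* assumption $\liminf_{|x|\to\infty}|\nabla f(x)|>0$. Adding a Sard condition and $(\mathrm R_p)$, they obtain $\nabla f(x_n)\to0$ almost surely and in mean square. Non-flatness excludes every bounded loss and every loss with an unbounded set of minimizers. In [10], the square root is identified as the boundary of the proof method, with no claim that the algorithm changes behaviour there.

The known rate is $T^{-1}\sum_{n\le T}\mathbb EF_n^2=O(\log T/\sqrt T)$ [9], following high-probability bounds in [8, 18, 19]. Ou and Wang [16] prove a logarithmic lower bound for a different quantity, the convex function gap of the averaged iterate.

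**Adam** has almost surely vanishing gradients for learning rates $n^{-1/2-\delta}$ with $\delta>0$ and suitable $\beta_2\to1$ [11]. At $\delta=0$, [9] treats RMSProp when every partial derivative is bounded away from zero at infinity.

### 1.3 New results

A **modulus** is a bounded, continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$. Constant functions are allowed. A modulus is **Dini** if $\int_0^1\omega(t)\,dt/t<\infty$. Every Hölder modulus $\min(t^\alpha,1)$, $0<\alpha\le1$, is Dini.

Let $\mathcal H_\omega$ be the class of nonnegative $C^2$ functions with bounded Hessian such that, for some $K$,
$$\|\nabla^2f(x)-\nabla^2f(y)\|\le K\omega(|x-y|)\quad\text{for all }x,y.$$
Define $r(\gamma)>0$ by $r^2\omega(r)=\gamma$.

A method **fails on $\mathcal H_\omega$** if the following holds for every $\delta>0$. There are a coercive $f\in\mathcal H_\omega\cap C^\infty(\mathbb R)$, a starting point, and an unbiased oracle $g_n=G(x_n,\xi_n)$ with $\xi_n$ i.i.d. and $|G|\le1$, such that with probability at least $1-\delta$,
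$$f(x_n)\to+\infty\qquad\text{and}\qquad\limsup_n|f'(x_n)|=1 .$$

**Theorem 1 (SGD).** Let $\gamma_n>0$ be deterministic, with $\gamma_n\to0$ and $\sum\gamma_n=\infty$. Consider the condition
$$\sum_n\gamma_n^2\,\omega(r(\gamma_n))<\infty.\tag{1}$$

(a) If (1) holds, $f\in\mathcal H_\omega$, and $(\mathrm M_3)$ holds, then SGD converges. Moreover $\mathbb E\sup_nf(x_n)<\infty$ and $\mathbb EF_n^2\to0$. For $\omega(t)=\min(t^\alpha,1)$, condition (1) reads $\sum\gamma_n^q<\infty$ with $q=2+\frac{\alpha}{2+\alpha}$, and $(\mathrm M_q)$ suffices.

(b) If (1) does not hold and $\gamma_n$ is nonincreasing, then SGD fails on $\mathcal H_\omega$.

For $\gamma_n=n^{-a}$, the exact range is therefore $1/2<a\le1$ for Lipschitz gradients. It is $3/7<a\le1$ when the Hessian is also Lipschitz.

**Theorem 2 (AdaGrad-Norm).** Fix any $\eta,S_0>0$.

(a) Let $\omega$ be Dini, $f\in\mathcal H_\omega$, and assume $(\mathrm R_p)$ for some $p>2$. Then AdaGrad-Norm converges, and
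$$\mathbb E\sup_nf(x_n)^2<\infty,\qquad\mathbb EF_n^2\to0,\qquad\frac1T\sum_{n\le T}\mathbb EF_n^2\le\frac C{\sqrt T}.$$

(b) If $\omega$ is not Dini, AdaGrad-Norm fails on $\mathcal H_\omega$.

(c) There are a smooth $f\ge0$ on $\mathbb R^2$ with bounded Hessian and a bounded unbiased oracle for which $T^{-1}\sum_{n\le T}\mathbb EF_n^2\ge c\log T/\sqrt T$ for infinitely many $T$.

The example in (b) is one-dimensional, so it also applies to diagonal and full-matrix AdaGrad.

Next, let $\beta\in[0,1)$, $\epsilon_0\ge0$, $m_0=0$ and $S_{n,i}=S_0+\sum_{k\le n}g_{k,i}^2$. Consider
$$m_n=\beta m_{n-1}+(1-\beta)g_n,\quad x_{n+1}=x_n-D_nm_n,\quad D_n=\operatorname{diag}\Big(\frac{\eta}{\sqrt{S_{n,i}}+\epsilon_0\sqrt n}\Big).\tag{2}$$
This is Adam without bias correction, with learning rate $\eta/\sqrt n$, $\beta_2=1-1/n$, and second-moment estimate $S_{n,i}/n$. The case $\beta=0$ is the RMSProp of [9], up to initialization. The case $\beta=\epsilon_0=0$ is diagonal AdaGrad.

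**Theorem 3 (coordinatewise methods).**

(a) Let $\omega$ be Dini, $f\in\mathcal H_\omega$, and assume $(\mathrm M_p)$ for some $p>2$. Suppose that either $\epsilon_0>0$, or $\mathbb E_ng_{n,i}^2\ge s$ for all $n,i$ and some $s>0$. Then (2) converges.

(b) If $\omega$ is not Dini and $\beta=0$, then (2) fails on $\mathcal H_\omega$.

None of the positive results assumes coercivity, non-flatness, bounded iterates, or a Sard or Łojasiewicz condition.

**Scope.** Theorem 2(a) replaces the geometric assumptions of [9, 10] by Hessian regularity, so it does not contain their theorems. Theorem 2(b) shows that the two kinds of assumption cannot both be dropped. The counterexamples use a state-dependent noise variance. I do not treat Adam with fixed $\beta_2$, and Theorem 3(a) does not cover diagonal AdaGrad with degenerate noise.

**Method and credit.** The main tool is a Lyapunov function whose upper curvature vanishes at critical points. It is a Moreau-type envelope taken only along directions of nonnegative curvature. It draws on Moreau envelopes as potentials [5], cubic penalties [15], and the spectral splitting of Fang, Lin and Zhang [7]. The exponent $7/3$ has the same scaling as the finite-horizon $\varepsilon^{-3.5}$ complexity bounds in [6, 7]. The counterexamples adapt the Büttiker–Landauer ratchet [4].

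### 1.4 Standard facts

Every modulus is subadditive, and satisfies $\omega(\lambda t)\le\lambda\omega(t)$ for $\lambda\ge1$ and $\omega(t)\ge\omega(1)\min(t,1)$. Also $r(\gamma)\ge c\sqrt\gamma$ and $r(2\gamma)\le2r(\gamma)$. Positive constants $c,C$ may change from line to line.

We use the following martingale facts.

- **(T1)** (Robbins–Siegmund [17].) Suppose $\mathbb E_nW_{n+1}\le(1+a_n)W_n+b_n-d_n$, with all terms nonnegative and predictable and $\sum(a_n+b_n)<\infty$ a.s. Then a.s. $W_n$ converges and $\sum d_n<\infty$.
- **(T2)** For adapted $Y_n\ge0$, $\sum Y_n<\infty$ a.s. on $\{\sum\mathbb E_nY_n<\infty\}$. Also $\|\sum\mathbb E_nY_n\|_2\le2\|\sum Y_n\|_2$.
- **(T3)** Let $M$ be a martingale started at $0$, and let $\langle M\rangle$ be the sum of its conditional variances. Then $M$ converges a.s. on $\{\langle M\rangle<\infty\}$. Also $\mathbb E\sup|M|\le3\mathbb E\langle M\rangle^{1/2}$ and $\mathbb E\sup M^2\le4\mathbb E\langle M\rangle$.
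- **(T4)** Martingale differences bounded in $L^s$ for some $s>1$ have partial sums $o(n)$ a.s.

## 2. A Lyapunov function that is flat at critical points

For $\Lambda\ge1$, let $\mathcal P_\Lambda$ be the set of symmetric matrices with spectrum in $[\Lambda^{-1},\Lambda]$. On matrices, $|\cdot|$ is the Frobenius norm and $\|\cdot\|$ is the operator norm. Theorems 1 and 2 need only $\mathcal P_1=\{I\}$.

**Lemma 4.** Let $f\in\mathcal H_\omega$. There are Borel functions $V\ge0$, $\rho\ge0$ and $w\in\mathbb R^d$ of $(x,P)\in\mathbb R^d\times\mathcal P_\Lambda$ with the following properties. Put $F=|\nabla f(x)|$ and $A=|w|^2+\rho^2\omega(\rho)^2$. For all $h\in\mathbb R^d$ and $P'\in\mathcal P_\Lambda$,
$$\langle w,P\nabla f(x)\rangle\ge c_0A,\tag{V1}$$
$$V(x+h,P')\le V(x,P)+\langle w,h\rangle+C_0\,\omega(\rho+|h|)|h|^2+C\sqrt A\,|P'-P|+C|P'-P|^2,\tag{V2}$$
$$c\min(F^2,F^4)\le A\le CF^2,\qquad\rho\le C(\sqrt F+F),\tag{V3}$$
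$$0\le f(x)-V\le C(F+F^2),\qquad F^2\le2Lf(x)\le C(1+V).\tag{V4}$$
The positive constants depend only on $L,K,\omega,\Lambda$.

The usual descent lemma has a constant in place of $\omega(\rho+|h|)$. The small factor in (V2) is the source of all our positive results.

**Proof.** *Definition.* For $B\in\mathcal P_\Lambda$ write $\langle u,v\rangle_B=\langle u,B^{-1}v\rangle$. Consider triples $(z,B,U)$ with $z\in\mathbb R^d$, $B\in\mathcal P_\Lambda$ and $U$ a subspace. Let $H=\nabla^2f(z)$, and let $U'$ be the $\langle\cdot,\cdot\rangle_B$-orthogonal complement of $U$. Call the triple *admissible* if
$$BHU\subset U,\qquad\langle v,Hv\rangle\ge0\ \text{ on }U,\qquad\langle v,Hv\rangle\le0\ \text{ on }U'.$$
Since $BH$ is self-adjoint for $\langle\cdot,\cdot\rangle_B$, every pair $(z,B)$ has an admissible $U$. The admissible triples form a closed set, and $(B,U)$ ranges over a compact space.

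We will choose a small $\tau>0$ depending only on $\Lambda$, and then a large $a\ge1$. Let $\phi(t)=a\int_0^ts\,\omega(s)\,ds$, and define
$$V(x,P)=\min\{f(y)+\phi(\rho)\},\qquad\rho^2=|x-y|_B^2+\tau^2|y-z|^2+|P-B|^2 .$$
The minimum is over admissible $(z,B,U)$ and points $y$ with $x-y\in U$.

The choice $y=z=x$, $B=P$ gives $V\le f(x)$. The minimum is attained by compactness, and a minimizer can be chosen Borel in $(x,P)$ [3]. Let $\rho$ be its value at this minimizer, and set
$$e=x-y,\qquad\mu=a\omega(\rho),\qquad w=\nabla f(y)+\mu\tau^2(y-z).$$
Varying $y$ along $U$ gives
$$\langle w,v\rangle=\mu\langle e,v\rangle_B\qquad(v\in U).\tag{3}$$

*Proof of (V1).* The segment $[y,x]$ lies within $(\tau^{-1}+\sqrt\Lambda)\rho$ of $z$, and $\|P-B\|\le\min(\rho,\Lambda)$. So for $a$ large enough,
$$\|\nabla^2f-H\|\le\tau\mu\ \text{ on }[y,x],\qquad L\|P-B\|\le\tau\mu .$$
In this part, the constants in $O(\cdot)$ depend only on $\Lambda$. Since $\mu\tau^2|y-z|\le\tau\mu\rho$,
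$$\nabla f(x)=w+He+O(\tau\mu\rho),\qquad P\nabla f(x)=Pw+BHe+O(\tau\mu\rho).\tag{4}$$
As $BHe\in U$, equation (3) gives $\langle w,BHe\rangle=\mu\langle e,He\rangle\ge0$. Put $A_0=|w|^2+\mu\langle e,He\rangle$. Then
$$\langle w,P\nabla f(x)\rangle\ge A_0/\Lambda-O(\tau\mu\rho|w|).\tag{5}$$
Concavity of $\omega$ gives $\phi(\rho)\ge\mu\rho^2/3$. From $V\le f(x)$ and Taylor's formula,
$$\tfrac13\mu\rho^2\le f(x)-f(y)\le\langle w,e\rangle+\tfrac12\langle e,He\rangle+O(\tau\mu\rho^2).\tag{6}$$
Multiply by $\mu$ and take $\tau$ small. This gives
$$\tfrac14\mu^2\rho^2\le\sqrt\Lambda\,\mu\rho|w|+\tfrac12\mu\langle e,He\rangle,$$
so $\mu^2\rho^2=O(A_0)$. Hence $A=O(A_0)$, and the error term in (5) is $O(\tau A_0)$. This proves (V1) for small $\tau$. Both $\tau$ and $a$ are now fixed.

*Proof of (V2).* Write $h=h_++h_-$ with $h_+\in U$ and $h_-\in U'$. Then $|h_\pm|\le\Lambda|h|$. To bound $V(x+h,P')$, keep the same triple and replace $y$ by $y+h_-$. Because $\langle h_-,Hh_-\rangle\le0$,
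$$f(y+h_-)\le f(y)+\langle\nabla f(y),h_-\rangle+C\omega(\rho+|h|)|h|^2 .$$
On a Euclidean space, $v\mapsto\phi(|v|)$ has gradient $a\omega(|v|)v$. By concavity, this gradient is $2a\omega(R)$-Lipschitz on the ball of radius $R$. So the penalty increases by at most
$$\mu\langle e,h_+\rangle_B+\mu\tau^2\langle y-z,h_-\rangle+\mu\rho|P'-P|+C\omega(\rho+t)t^2,\qquad t=\max(|h|,|P'-P|).$$
By (3), the terms linear in $h$ add up to $\langle w,h\rangle$. Also $\mu\rho\le a\sqrt A$, and $\omega$ is bounded. This proves (V2).

*Proof of (V3) and (V4).* By (V1), $c_0A\le\Lambda\sqrt A\,F$, so $A\le CF^2$. From $\rho\omega(\rho)\ge c\min(\rho,\rho^2)$ we get $\rho\le C(A^{1/4}+A^{1/2})$. By (4), $F\le|w|+C\rho$. These three bounds give (V3).

By (6), $f(x)-V\le C(|w|\rho+\rho^2)\le C(F+F^2)$. Nonnegativity and smoothness give $|\nabla f|^2\le2Lf$, and hence $f(x)\le2f(y)+L|e|^2$. Finally $|e|^2\le\Lambda\rho^2\le C(1+\phi(\rho))$. ∎

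We will often use this consequence of (V3):
$$1+F^2\le C_\varepsilon A\quad\text{whenever }F\ge\varepsilon.\tag{7}$$

**Lemma 5.** Let $z_{n+1}=z_n+h_n$. Suppose that $\liminf|\nabla f(z_n)|=0$ and
$$\sum_n|h_n|\,\mathbf 1\{|\nabla f(z_n)|\ge\varepsilon\}<\infty\quad\text{for every }\varepsilon>0.\tag{8}$$
Then $\nabla f(z_n)\to0$. If $V(z_n,P_n)$ also converges, then so does $f(z_n)$.

**Proof.** Each passage of $|\nabla f(z_n)|$ from above $2\varepsilon$ to below $\varepsilon$ contributes at least $\varepsilon/L$ to (8). So there are finitely many such passages, and $\limsup|\nabla f(z_n)|\le2\varepsilon$. The last claim follows from (V4). ∎

In Sections 3 and 4, $V_n,w_n,\rho_n,A_n$ are evaluated at $(x_n,I)$. We put $h_n=x_{n+1}-x_n$ and $Q_n=C_0\omega(\rho_n+|h_n|)|h_n|^2$. Thus
$$V_{n+1}\le V_n+\langle w_n,h_n\rangle+Q_n.\tag{9}$$

## 3. Proof of Theorem 1(a)

Let $r_n=r(\gamma_n)$. We claim that for all large $n$,
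$$\mathbb E_nQ_n\le\tfrac{c_0}2\gamma_nA_n+C\gamma_n^2\omega(r_n).\tag{10}$$
If $F_n>\nu$, then (N) and (7) give $\mathbb E_nQ_n\le C\gamma_n^2A_n$, which suffices. If $F_n\le\nu$, then
$$\mathbb E_nQ_n\le C\gamma_n^2\omega(\rho_n)+C\gamma_n^2\,\mathbb E_n\big[\omega(\gamma_n|g_n|)|g_n|^2\big].$$

For the first term, fix a large constant $\lambda$. If $\rho_n<\lambda r_n$, then $\omega(\rho_n)\le\lambda\omega(r_n)$. Otherwise $\rho_n^2\omega(\rho_n)\ge\lambda^2\gamma_n$, and so $\gamma_n^2\omega(\rho_n)\le\lambda^{-2}\gamma_nA_n$.

For the second term, use $\omega(\gamma_n|g_n|)\le(1+|g_n|)\omega(\gamma_n)$, condition $(\mathrm M_3)$, and $\gamma_n\le r_n$ for large $n$. In the Hölder case use instead $\omega(t)\le t^{q-2}$, condition $(\mathrm M_q)$, and $\gamma_n^{q-2}=\omega(r_n)$. This proves (10).

By (9), (10) and (V1), for large $n$,
$$\mathbb E_nV_{n+1}\le V_n-\tfrac{c_0}2\gamma_nA_n+C\gamma_n^2\omega(r_n).$$
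Each $x_n$ is square integrable by (N). Hence $V_n$ converges a.s. by (1) and (T1), and taking expectations gives
$$\mathbb E\sum\gamma_nA_n<\infty,\qquad\mathbb E\sum Q_n<\infty.$$
Since $\sum\gamma_n=\infty$, we have $\liminf F_n=0$. By (7), $\mathbf 1\{F_n\ge\varepsilon\}\mathbb E_n|h_n|\le C_\varepsilon\gamma_nA_n$, so (8) holds a.s. Lemma 5 gives convergence.

For stability, let $V^*=\max_{n\le T+1}V_n$. Let $M$ have increments $\langle w_n,h_n-\mathbb E_nh_n\rangle$ for $n\le T$. Then $V^*\le V_1+\sum Q_n+\sup|M|$. By (N) and (V4), $\langle M\rangle\le C(1+V^*)\sum\gamma_nA_n$.

Now (T3) and Cauchy–Schwarz give $\mathbb EV^*\le C+C\sqrt{1+\mathbb EV^*}$, uniformly in $T$. So $\mathbb E\sup_nf(x_n)<\infty$, and $\mathbb EF_n^2\to0$ by dominated convergence. ∎

## 4. Proof of Theorem 2(a)

Let $\gamma_n=\eta/\sqrt{S_{n-1}}$, which is predictable, and let $\delta_n=\gamma_n-\gamma_{n+1}$. Then $h_n=-\gamma_{n+1}g_n$ and $|h_n|\le\eta$.

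The indices with $S_{n-1}\in[4^jS_0,4^{j+1}S_0)$ contribute at most $4\eta^2$ to $\sum|h_n|^2$. Put $\theta(t)=\omega(t^{1/16})+t^{(p-2)/2}+t$. Dini's condition gives the deterministic bound
$$\sum_n\theta(\gamma_n)|h_n|^2\le4\eta^2\sum_{j\ge0}\theta(2^{-j}\gamma_1)<\infty.\tag{11}$$
Fix $\varepsilon\in(0,1)$. Below, $C$ does not depend on $\varepsilon$, and no constant depends on $T$.

**Step 1: the remainder.** We show that
$$\mathbb E_nQ_n\le Y_n:=\varepsilon\gamma_nA_n+C_\varepsilon\theta(\gamma_n)\mathbb E_n|h_n|^2.\tag{12}$$
Since $Q_n\le C|h_n|^2$, this is clear when $\gamma_n$ exceeds a fixed threshold depending on $\varepsilon$. So assume that $\gamma_n$ is small.

If $F_n\ge\gamma_n^{1/8}$, then (V3) gives $A_n\ge c\gamma_n^{1/2}(1+F_n^2)$. Thus $\mathbb E_nQ_n\le C\gamma_n^{3/2}A_n\le\varepsilon\gamma_nA_n$.

If $F_n<\gamma_n^{1/8}$, then $F_n\le\nu$ and $\rho_n\le C\gamma_n^{1/16}$. Therefore
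$$\omega(\rho_n+|h_n|)\le C\omega(\gamma_n^{1/16})+C\,\mathbf 1\{|g_n|>\gamma_n^{-1/2}\}.$$
By $(\mathrm R_p)$, it follows that $\mathbb E_nQ_n\le C\theta(\gamma_n)\gamma_n^2\mathbb E_n|g_n|^2$. Again by $(\mathrm R_p)$, the event $\{|g_n|^{p-2}\le2\sigma_p\}$ carries at least half of $\mathbb E_n|g_n|^2$. On that event $\gamma_n\le C\gamma_{n+1}$. Hence $\gamma_n^2\mathbb E_n|g_n|^2\le C\mathbb E_n|h_n|^2$, which proves (12).

**Step 2: the correlated step size.** By (V1), Cauchy–Schwarz and $\delta_n^2\le\gamma_n\delta_n$,
$$\begin{aligned}\mathbb E_n\langle w_n,h_n\rangle&\le-c_0\gamma_nA_n+\big(\gamma_nA_n\,\mathbb E_n|g_n|^2\,\mathbb E_n\delta_n\big)^{1/2}\\&\le-\tfrac{c_0}2\gamma_nA_n+C\,\mathbb E_n[(1+F_n^2)\delta_n].\end{aligned}\tag{13}$$
We sum the last term by parts, as in [18]. Let $G_n=(F_n-1)_+$. Then $G_n^2\le CA_n$ and $|G_{n+1}-G_n|\le L|h_n|$. Hence
$$\begin{aligned}\sum_{n\le T}G_n^2\delta_n&\le\gamma_1G_1^2+\sum_{n<T}\gamma_{n+1}(G_{n+1}^2-G_n^2)\\&\le C+\sum_{n<T}\gamma_n\big(\varepsilon G_n^2+C_\varepsilon|h_n|^2\big).\end{aligned}$$
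Put $\Sigma=\sum_{n\le T}\gamma_nA_n$. With (11) and $\sum\delta_n\le\gamma_1$, we obtain
$$\sum_{n\le T}(1+F_n^2)\delta_n\le C_\varepsilon+C\varepsilon\Sigma.\tag{14}$$

**Step 3: stability.** Let $Z_n=\langle w_n,h_n\rangle+Q_n$, and let $M$ have increments $Z_n-\mathbb E_nZ_n$ for $n\le T$. Since $Q_n\le C$,
$$\mathbb E_nZ_n^2\le2A_n\mathbb E_n|h_n|^2+C\mathbb E_nQ_n\le C(1+V_n)Y_n .$$
For the last inequality, if $\gamma_n\le\varepsilon$ use $\mathbb E_n|h_n|^2\le C\varepsilon\gamma_n(1+V_n)$. Otherwise use $A_n\le C(1+V_n)$, taking $C_\varepsilon\ge1/\theta(\varepsilon)$ in (12).

Put $V^*=\max_{n\le T+1}V_n$ and $X=\|1+V^*\|_2+\|\Sigma\|_2$. This is finite because the steps are bounded. By (11) and (T2), $\|\sum_{n\le T}Y_n\|_2\le\varepsilon X+C_\varepsilon$. By (T3),
$$\|\sup|M|\|_2^2\le CX(\varepsilon X+C_\varepsilon).$$
Sum (9), use (12)–(14), and apply (T2) to the last term of (13). This yields
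$$X\le C_\varepsilon+C\varepsilon X+C\sqrt{X(\varepsilon X+C_\varepsilon)} .$$
For small $\varepsilon$, this bounds $X$ uniformly in $T$. So $\sup_nf(x_n)$ and $\sum_n\gamma_nA_n$ belong to $L^2$.

**Step 4: convergence.** The error terms in (12) and (13) are now known to be a.s. summable. So $V_n$ converges by (T1). Since $|h_n|\le\gamma_n|g_n|$, condition (8) follows as in Section 3.

Suppose that $\liminf F_n>0$. Then $\sum\gamma_n<\infty$ by (7), and $\sum|h_n|<\infty$ by (8). But $S_{n-1}/S_n=1-|h_n|^2/\eta^2$, so $S_n$ is bounded. This contradicts $\sum\gamma_n<\infty$. Lemma 5 now gives convergence, and dominated convergence gives $\mathbb EF_n^2\to0$.

**Step 5: the rate.** We can now use the standard argument for bounded objectives. Smoothness gives
$$\langle\nabla f(x_n),g_n\rangle\le\frac{f(x_n)-f(x_{n+1})}{\gamma_{n+1}}+\frac L2\gamma_{n+1}|g_n|^2 .$$
Summed over $n\le T$, the right side is at most $(\eta^{-1}\sup_nf(x_n)+L\eta)\sqrt{S_T}$. By Step 3 and Cauchy–Schwarz, $R=\sum_{n\le T}\mathbb EF_n^2$ satisfies
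$$R\le C\sqrt{\mathbb ES_T}\le C\sqrt{S_0+\sigma^2T+\sigma^2R}.$$
Hence $R\le C\sqrt T$. ∎

## 5. Proof of Theorem 3(a)

Put $u_n=D_nm_n$, $\Delta_n=D_{n-1}-D_n\succeq0$ and $\kappa=\beta/(1-\beta)$. We use the usual shifted iterate $z_n=x_n-\kappa u_{n-1}$, as in [11]. Write $\tilde F_n=|\nabla f(z_n)|$. Then
$$h_n:=z_{n+1}-z_n=-D_ng_n+\kappa\Delta_nm_{n-1}=-D_{n-1}g_n+\Delta_n(g_n+\kappa m_{n-1}).\tag{15}$$
In this section, $O(\cdot)$ allows an a.s. finite random constant.

**Step 1: crude bounds.** Since $|g_{n,i}|,|m_{n,i}|\le\sqrt{S_{n,i}}$, the vectors $u_n$ and $h_n$ are uniformly bounded. Thus $F_n\le Cn$ and $\mathbb ES_{T,i}\le CT^3$. Monotonicity of $D_n$ and Jensen's inequality give
$$\sum_{n\le T}u_{n,i}^2\le\sum_{n\le T}D_{n,i}^2g_{n,i}^2\le\eta^2\log\frac{S_{T,i}}{S_0}.$$
Also
$$|\Delta_{n,i}m_{n-1,i}|=\Big(1-\frac{D_{n,i}}{D_{n-1,i}}\Big)|u_{n-1,i}|\le\eta\log\frac{D_{n-1,i}}{D_{n,i}} .$$
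So $\ell_n=|D_ng_n|^2+|u_{n-1}|^2+|\Delta_nm_{n-1}|$ satisfies $\sum_{n\le T}\mathbb E\ell_n\le C\log(2T)$. Hence $\sum n^{-b}\mathbb E\ell_n<\infty$ for every $b>0$.

Let $\zeta_n=\langle\nabla f(z_n),D_{n-1}\nabla f(z_n)\rangle$. Apply the descent lemma to (15), using $|\nabla f(x_n)-\nabla f(z_n)|\le C|u_{n-1}|$. Bound the term $\Delta_ng_n$ coordinatewise as in (13). This gives
$$\mathbb E_nf(z_{n+1})\le f(z_n)-\tfrac12\zeta_n+C(1+f(z_n))\,\mathbb E_n\operatorname{tr}\Delta_n+C\sqrt{1+f(z_n)}\;\mathbb E_n\ell_n .$$
For $W_n=n^{-1/16}(1+f(z_n))$ it follows that
$$\mathbb E_nW_{n+1}\le W_n-\tfrac12n^{-1/16}\zeta_n+C(1+W_n)\,\mathbb E_n\big[\operatorname{tr}\Delta_n+n^{-1/32}\ell_n\big].$$
Since $\sum\operatorname{tr}\Delta_n\le\operatorname{tr}D_0$, (T1) gives $F_n^2+\tilde F_n^2=O(n^{1/16})$ and $\sum n^{-1/16}\zeta_n<\infty$.

By (N) and (T2), $\sum n^{-9/8}|g_n|^2<\infty$. So $S_{n,i}=O(n^{9/8})$ and $\|D_{n-1}^{-1}\|=O(n^{9/16})$. Therefore
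$$\sum_nn^{-5/8}(\tilde F_n^2+F_n^2)<\infty\quad\text{a.s.}\tag{16}$$

**Step 2: the preconditioner.** Define the predictable set
$$J=\{n:\tilde F_n>n^{-1/16}\text{ or }F_n>\nu\}.$$
On $J$ we have $1+F_n^2\le n^{1/8}\tilde F_n^2+CF_n^2$. So (16) and (T2) give
$$\sum_{n\in J}n^{-3/4}(1+|g_n|^2)<\infty\quad\text{a.s.}\tag{17}$$
Off $J$, condition $(\mathrm M_p)$ applies. Together with (17), it has two consequences.

- By Borel–Cantelli, $|g_n|=O(n^{1/2-b})$ for some $b\in(0,1/32)$.
- By (T4), $S_{n,i}=O(n)$. If $\mathbb E_ng_{n,i}^2\ge s$, then also $\liminf S_{n,i}/n\ge s$.

Put $\gamma_n=n^{-1/2}$ and $P_n=\sqrt n\,D_{n-1}$. Under either hypothesis of the theorem, there is a.s. an integer $\Lambda$ with $P_n\in\mathcal P_\Lambda$ for all $n$. Define
$$t_n=\frac1n+\frac1{\sqrt n}\sum_i\big(\sqrt{S_{n,i}}-\sqrt{S_{n-1,i}}\big).$$
Then $\|\Delta_n\|=O(t_n/\sqrt n)$ and $|g_n|+|m_{n-1}|=O(\sqrt n)$. Hence
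$$h_n=-\gamma_nP_ng_n+O(t_n),\qquad|P_{n+1}-P_n|=O(t_n).\tag{18}$$
The sums of $t_n$ and of $|g_n|^2/n$ over blocks $[T,2T)$ are $O(1)$. Also $t_n+|h_n|=O(n^{-b})$. In particular $\sum t_n^2<\infty$.

We claim that $\sum\tilde F_nt_n<\infty$. Off $J$, this follows from $\tilde F_n\le n^{-1/16}$. On $J$, concavity of the square root and (17) give
$$\sum_{n\in J\cap[T,2T)}t_n=O\big(T^{-1/4}+T^{-1/2}T^{3/8}\big)=O(T^{-1/8}).$$
Since $\tilde F_n=O(n^{1/32})$, the claim follows by summing over dyadic $T$.

**Step 3: descent.** Fix $\Lambda$ and work on the event that all $P_n$ lie in $\mathcal P_\Lambda$. Evaluate $V_n,w_n,\rho_n,A_n$ at $(z_n,P_n)$. Set $w_n=0$ when $P_n\notin\mathcal P_\Lambda$, so that $w_n$ is everywhere defined and predictable.

Off $J$ we have $\rho_n+|h_n|=O(n^{-b})$. For all $n$ we have $|h_n|^2=O(|g_n|^2/n+t_n^2)$. Dini's condition off $J$, and (17) on $J$, therefore give
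$$\sum\omega(\rho_n+|h_n|)|h_n|^2<\infty.$$
By (V1),
$$\langle w_n,P_n\nabla f(x_n)\rangle\ge\tfrac{c_0}2A_n-C|u_{n-1}|^2,$$
and $\sum\gamma_n|u_{n-1}|^2<\infty$ by Step 1. Since $\sqrt{A_n}\le C\tilde F_n$, (V2) and (18) give
$$V_{n+1}\le V_n-\tfrac{c_0}2\gamma_nA_n-\gamma_n\langle w_n,P_n(g_n-\nabla f(x_n))\rangle+e_n,\qquad\sum|e_n|<\infty .$$
The martingale increments here have conditional variances $O(n^{-15/16}\tilde F_n^2)$, which are summable by (16). By (T3), $V_n$ converges and $\sum\gamma_nA_n<\infty$.

By (7) and (T2), $\sum\gamma_n|g_n|\mathbf 1\{\tilde F_n\ge\varepsilon\}<\infty$. Together with (18) and $\sum\tilde F_nt_n<\infty$, this proves (8). Also $\liminf\tilde F_n=0$ by (16). Lemma 5 shows that $\nabla f(z_n)\to0$ and that $f(z_n)$ converges. Finally $|x_n-z_n|=O(n^{-b})$, so the same holds for $x_n$. ∎

## 6. The counterexamples

The objective is a rising sawtooth, and the oracle is noisy only around the rising part of each tooth. Noise carries the iterate uphill. The noiseless descent that follows makes it hard to return.

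### 6.1 Construction

We treat together SGD and the *adaptive case*, meaning (2) with $d=1$ and $\beta=0$. The latter includes AdaGrad-Norm.

Our oracle will have $|g_n|\le1$, with $|g_n|$ a function of $x_n$. So in both cases $x_{n+1}=x_n-\gamma_ng_n$, where $\gamma_n$ is predictable and nonincreasing. Moreover $\gamma_n\ge\underline\gamma_n$ for a deterministic sequence, and all steps have length at most a constant $\ell$:

- For SGD, $\underline\gamma_n=\gamma_n$ and $\ell=\max(1,\gamma_1)$.
- In the adaptive case, $\underline\gamma_n=\eta/(\sqrt{S_0+n}+\epsilon_0\sqrt n)$ and $\ell=\max(1,\eta)$.

In both cases $\sum\underline\gamma_n^2\omega(r(\underline\gamma_n))=\infty$. In the adaptive case this holds because $\sum n^{-1}\omega(cn^{-1/4})=\infty$ when $\omega$ is not Dini.

Fix a smooth $1$-periodic function $b$ with $\int_0^1b=1$ and $b=-1$ outside $(\frac16,\frac13)+\mathbb Z$. Fix $\tau>0$ with $\frac1{2\tau}\ge1+\frac32\|b\|_\infty$. Define
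$$s_j=2^{-j},\qquad I_j=\{n:s_j\le\underline\gamma_n<2s_j\},\qquad N_j=|I_j|,\qquad r_j=r(s_j),$$
$$\kappa_j=\tau s_j/r_j=\tau r_j\omega(r_j),\qquad L_j=N_js_j\kappa_j,\qquad H_j=\kappa_jL_j=\tau^2N_js_j^2\omega(r_j).$$
Then $\sum H_j=\infty$. The sequence $\kappa_j$ is nonincreasing, and $\kappa_j\le C2^{-j/2}$.

For a large $j_0$, let $\mathcal J=\{j\ge j_0:H_j\ge j^{-2}\}$. We still have $\sum_{\mathcal J}H_j=\infty$, and
$$L_j\ge c\,2^{j/2}/j^2\qquad(j\in\mathcal J).\tag{19}$$

Starting at $0$, lay out consecutive regions $[a_j,a_j')$ for $j\in\mathcal J$. Each has two parts.

1. **A ramp.** It consists of a unit transition, a straight piece of length $\lambda_j\in[\ell,\ell+j]$, and another unit transition. On the straight piece $f'=-\kappa_j$, except for certain *steep* indices $j$, where $f'=-1$. On the transitions, $f'$ interpolates monotonically between the adjacent constant values by a fixed smooth step function. Thus $-1\le f'\le-\kappa_j$ on the ramp.
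2. **Teeth.** There are $\lfloor L_j/(8r_j)\rfloor$ teeth of width $r_j$. On them $f'(x)=\kappa_jb(t)$, where $t$ is the distance from the end of the ramp divided by $r_j$.

For $x\le0$ put $f'=-\kappa_{\min\mathcal J}$, and start at $x_1=0$.

The function $f$ is smooth, and $|f'|\le1$ for large $j_0$. On the teeth,
$$|f''(x)-f''(y)|\le C\omega(r_j)\min(|x-y|/r_j,1)\le C\omega(|x-y|).$$
On the ramps, $f''$ is uniformly bounded and uniformly Lipschitz. It vanishes at every junction. So $f''$ is bounded and has modulus $C\omega$ on $\mathbb R$.

The teeth of region $j$ raise $f$ by at least $H_j/8-\tau s_j$, and these gains have infinite sum. For now take all $\lambda_j=\ell$. The ramps that are not steep lose a finite total height. Choose infinitely many steep indices, so sparse that $f(x)\to\infty$ as $x\to\infty$. After adding a constant, $f$ is coercive and belongs to $\mathcal H_\omega$.

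Call $x$ *hot* if it lies on a tooth with $t\in[\frac16,\frac13]+\mathbb Z$, and *cold* otherwise. At a cold point the oracle returns $f'(x)$. At a hot point it returns $\pm1$ with mean $f'(x)$.

### 6.2 Proof of Theorems 1(b), 2(b) and 3(b)

Cold steps move to the right, and $[a_j,a_j+\ell]$ is cold. Hence an iterate that reaches $[a_j,\infty)$ stays there.

Let $E_j$ be the event that the iterate is in $[a_j,a_j')$ at all times in $I_j$ and at the following time. If no $E_j$ occurs, induction shows that region $j$ has been crossed by the end of $I_j$, for every $j\in\mathcal J$. We now bound $\mathbb P(E_j)$.

Define $\Psi(x)=x-\frac{r_j}{4\pi}\sin2\pi t$ on the teeth of each region $j$, and $\Psi(x)=x$ elsewhere. Then $\Psi$ is continuous, its slopes lie in $[\frac12,\frac32]$, and $|\Psi(x)-x|\le1$. Also $\Psi''\ge1/r_j$ within distance $r_j/24$ of a hot point of region $j$.

Let $n\in I_j$ and $x_n\in[a_j,a_j')$. If $x_n$ is cold, then
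$$\Psi(x_{n+1})-\Psi(x_n)\ge\tfrac12s_j\kappa_j .$$
If $x_n$ is hot and $\gamma_n\le r_j/24$, then Taylor's formula and $\gamma_n/r_j\ge\kappa_j/\tau$ give
$$\mathbb E_n\Psi(x_{n+1})-\Psi(x_n)\ge-\tfrac32\|b\|_\infty\gamma_n\kappa_j+\frac{\gamma_n^2}{2r_j}\ge s_j\kappa_j .$$

Call $n\in I_j$ *coarse* if $\gamma_n>r_j/24$. The coarse times are predictable and form an initial segment of $I_j$. For SGD there are none once $j_0$ is large.

In the adaptive case, $N_j\asymp4^j$. Each hot step increases $S_n$ by one, and a coarse time has $S_n\le C/r_j^2\le C2^j$. So there are at most $C2^j=o(N_j)$ hot coarse steps. Their step sizes sum to at most $C2^{j/2}$. Their total conditional drift in region $j$ is therefore at least $-C\kappa_j2^{j/2}\ge-C$.

Let $d_n=x_{n+1}-x_n$ at coarse times, and $d_n=\Psi(x_{n+1})-\Psi(x_n)$ at the other times in $I_j$. By the preceding estimates and (19), for large $j_0$ we have on $E_j$
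$$\sum_{n\in I_j}\mathbb E_nd_n\ge\frac{L_j}3,\qquad\sum_{n\in I_j}d_n\le a_j'-a_j+2\le\frac{L_j}4 .$$
Chebyshev's inequality for the martingale sum $\sum(d_n-\mathbb E_nd_n)$ gives
$$\mathbb P(E_j)\le CL_j^{-2}\,\mathbb E\sum_{n\in I_j}|x_{n+1}-x_n|^2 .$$
For SGD this is at most $CN_js_j^2/L_j^2=Cs_j/H_j\le Cj^22^{-j}$. In the adaptive case, the sum of squared steps is at most $\eta^2\log(1+\max I_j/S_0)\le Cj$. So (19) gives $\mathbb P(E_j)\le Cj^52^{-j}$.

For large $j_0$, these probabilities sum to less than $\delta$. If no $E_j$ occurs, then $x_n\to\infty$, and so $f(x_n)\to\infty$. Steps have length at most $\ell$, so the iterate lands on the straight piece of every steep ramp. Hence $\limsup|f'(x_n)|=1$. ∎

### 6.3 Proof of Theorem 2(c)

Apply the construction to SGD with $\gamma_n=\eta/\sqrt{S_0+n}$, $\omega\equiv1$ and $\delta=1/4$. Then
$$H_j\asymp1,\qquad\kappa_j=\tau2^{-j/2},\qquad L_j\asymp2^{j/2},\qquad T_j:=\max I_j\asymp4^j,$$
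and $\mathcal J$ contains every $j\ge j_0$. Make the large powers of two the steep indices, with $\lambda_j=c_1j$. For small $c_1$, the teeth still gain more than the ramps lose. So $f$ remains coercive, and Section 6.2 applies unchanged.

Fix a large steep $j$, and put $T'=\lfloor c_24^j\rfloor$. To reach $a_j$, the iterate must cross the teeth of region $j-1$, whose total length is at least $c2^{j/2}$. The drift accumulated on those teeth before time $T'$ is at most
$$C\kappa_{j-1}\sum_{n\le T'}\gamma_n\le C\sqrt{c_2}\,2^{j/2}.$$
So for small $c_2$, reaching $a_j$ by time $T'$ forces the martingale $\sum\gamma_n(g_n-f'(x_n))$ to oscillate by at least $c2^{j/2}$. Its variance up to that time is $O(j)$. By (T3), this has probability $O(j2^{-j})$.

With probability at least $1/2$, the steep piece is therefore crossed between times $T'$ and $T_j+1$. The steps then have length at most $C2^{-j}$. So at least $cj2^j$ iterates satisfy $|f'(x_n)|=1$, and
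$$\sum_{n\le T_j}\mathbb E|f'(x_n)|^2\ge c\sqrt{T_j}\log T_j .$$

Finally, regard $f$ as a function of the first coordinate on $\mathbb R^2$. Use the oracle $(g_n,\pm\sqrt{1-g_n^2})$ with an independent fair sign. It is unbiased and has norm one. Thus $S_n=S_0+n$, and the first coordinate of AdaGrad-Norm is exactly the SGD sequence above. ∎

## References

1. M. Benaïm. Dynamics of stochastic approximation algorithms. *Séminaire de Probabilités XXXIII*, 1999.
2. D. Bertsekas and J. Tsitsiklis. Gradient convergence in gradient methods with errors. *SIAM J. Optim.* 10, 2000.
3. L. Brown and R. Purves. Measurable selections of extrema. *Ann. Statist.* 1, 1973.
4. M. Büttiker. Transport as a consequence of state-dependent diffusion. *Z. Phys. B* 68, 1987. R. Landauer. Motion out of noisy states. *J. Stat. Phys.* 53, 1988.
5. D. Davis and D. Drusvyatskiy. Stochastic model-based minimization of weakly convex functions. *SIAM J. Optim.* 29, 2019.
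6. Y. Drori and O. Shamir. The complexity of finding stationary points with stochastic gradient descent. ICML 2020.
7. C. Fang, Z. Lin and T. Zhang. Sharp analysis for nonconvex SGD escaping from saddle points. COLT 2019.
8. M. Faw et al. The power of adaptivity in SGD: self-tuning step sizes with unbounded gradients and affine variance. COLT 2022.
9. R. Jin, X. Wang and B. Wang. Stability and convergence analysis of AdaGrad for non-convex optimization via novel stopping time-based techniques. arXiv:2409.05023.
10. R. Jin and X. Wang. Long-run dynamics of AdaGrad-Norm: trajectory stability and asymptotic stationarity. arXiv:2601.01853.
11. R. Jin, X. Li, Y. Yu and B. Wang. A comprehensive framework for analyzing the convergence of Adam: bridging the gap with SGD. arXiv:2410.04458.
12. R. Jin et al. Stochastic gradient descent in non-convex problems: asymptotic convergence with relaxed step-size via stopping time methods. arXiv:2504.12601.
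13. X. Li and F. Orabona. On the convergence of stochastic gradient descent with adaptive stepsizes. AISTATS 2019.
14. P. Mertikopoulos, N. Hallak, A. Kavis and V. Cevher. On the almost sure convergence of stochastic gradient descent in non-convex problems. NeurIPS 2020.
15. Yu. Nesterov and B. Polyak. Cubic regularization of Newton method and its global performance. *Math. Program.* 108, 2006.
16. W. Ou and X. Wang. Revisiting AdaGrad in stochastic convex optimization: last iterates, high probability, and lower bounds. arXiv:2609.32729.
17. H. Robbins and D. Siegmund. A convergence theorem for non negative almost supermartingales and some applications. *Optimizing Methods in Statistics*, 1971.
18. B. Wang, H. Zhang, Z. Ma and W. Chen. Convergence of AdaGrad for non-convex objectives: simple proofs and relaxed assumptions. COLT 2023.
19. R. Ward, X. Wu and L. Bottou. AdaGrad stepsizes: sharp convergence over nonconvex landscapes. *JMLR* 21, 2020.
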